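# An irreducible shift of the $W$ boson mass from the flavour dependence of the intrinsic quark transverse momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing estimates of the effect of a flavour-dependent intrinsic transverse momentum on $m_W$ follow the changes it induces in the $q_T$ spectrum of the boson, which depend on the sum of the widths of the two annihilating partons. We show that the difference of the widths produces a second effect, which we obtain in closed form. Through next-to-leading power in TMD factorisation, it changes the charged-lepton distribution exactly as a mass shift $\Delta m_W=(\langle k_T^2\rangle_{\rm down}-\langle k_T^2\rangle_{\rm up})/m_W$ does. The derivation rests on an exact identity with an explicit remainder, valid for any Sudakov factor and any cuts on the charged lepton. This shift can occur with no change in the $q_T$ spectrum, and no fit of the charged-lepton kinematics can remove it. For the range of widths considered by Bozzi and Signori it reaches 20 MeV, against the 9 MeV they found from the sum. We also identify observables that are free of it.

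## I. Introduction

The mass of the $W$ boson is one of the sharpest tests of the Standard Model. The electroweak fit gives $m_W=80353\pm6$ MeV, and CMS has measured $80360.2\pm9.9$ MeV [1], in disagreement with the CDF value of $80433.5\pm9.4$ MeV [2]. The CMS result comes from a template fit to the transverse momentum $p_T^\ell$, pseudorapidity and charge of the muon. At this precision, hadronic effects of a few MeV are relevant.

One such effect is a flavour dependence of the intrinsic transverse momentum $k_T$ of the partons. It was studied by Bacchetta, Bozzi, Radici, Ritzmann and Signori [3], and further by Bozzi and Signori [4]. For nine sets of Gaussian widths compatible with $Z$ data, the $p_T^\ell$ fits of Ref. [4] gave shifts from $-6$ to $9$ MeV for the $W^+$ and from $-4$ to $7$ MeV for the $W^-$, with a statistical error of 2.5 MeV.

Flavour-dependent transverse-momentum-dependent distributions (TMDs) have since been extracted from global fits [5,6], and an effective description of their effect on the $q_T$ spectrum is available [7]. Moreover, CMS constrains the $q_T$ spectrum of the $W$ *in situ*, by profiling the parameters of the prediction in the mass fit [1]. The mechanism of Refs. [3,4] acts through that spectrum, so the problem might seem to be under control.

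The parton momenta, however, also tilt the annihilation axis with respect to the beams. This is the Drell–Yan analogue of the Cahn effect [8]. It is now part of TMD factorisation as a kinematic power correction [9,10], and its contribution to the angular coefficients of the $Z$ has been computed [11,12]. Krasny and collaborators pointed out that unequal quark momenta polarise the $W$ and distort the $p_T^\ell$ spectrum, and studied the effect by simulation [13,14]. LHCb found that $A_3$ dominates the uncertainty on $m_W$ due to the angular coefficients, and reduced it by fitting the normalisation of $A_3$ [15].

In this paper we show that the tilt generated by flavour-dependent Gaussian widths has precisely the form that imitates a change of mass,

$$
\Delta m_W=\frac{\langle k_T^2\rangle_D-\langle k_T^2\rangle_U}{m_W}=\frac{4\,(g_D-g_U)}{m_W}. \tag{1}
$$

Here $D$ and $U$ are the down-type and up-type annihilating partons, and $g_a=\langle k_T^2\rangle_a/4$. This term is absent from Refs. [3,4], is as large as the shifts found there, and survives profiling. The power correction itself is taken from the literature. To our knowledge, Eq. (1), the exact identity behind it and the resulting limit on charged-lepton measurements are new. All results are analytic, and no simulation has been performed.

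## II. Formalism

We consider $pp\to W(q)+X$ with $W\to\ell\nu$, for massless leptons and at lowest order in the electroweak couplings. The lepton pair has mass $Q$, rapidity $y$ and transverse momentum $q_T$. The angles $\theta,\phi$ of the charged lepton are defined in the Collins–Soper frame [16], with $\phi$ measured from $\boldsymbol q_T$. We write $m\equiv m_W$ and

$$
r=\frac{q_T}{Q},\qquad \gamma=\sqrt{1+r^2},\qquad n=\sin\theta\cos\phi,\qquad B=\frac1{(Q^2-m^2)^2+m^2\Gamma^2}.
$$

Derivatives with respect to $m$ are taken at fixed $\Gamma/m$. We count $q_T$, $\Gamma$ and the intrinsic momenta as $O(\lambda Q)$. The lepton kinematics is never expanded in $\lambda$, as is required near the Jacobian peak [17].

A *channel* is specified by the flavours $D$ and $U$ (quark or antiquark) and by a sign $\kappa=\pm1$, according to whether $D$ comes from the proton moving along $\pm z$. We set $h=1+\kappa\cos\theta$.

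Our input is the factorisation formula through next-to-leading power [9,10], as summarised in Sec. 2.1 of Ref. [12]. The hadronic tensor consists of three parts:

- the leading term, a product of two twist-two TMDs;
- a kinematic correction, in which one of them is differentiated with respect to $b_T$, and whose hard coefficient equals the leading one to all orders, by current conservation;
- a genuine correction, made of products of a twist-two and a twist-three TMD, with no derivative.

We take the two rapidity scales to be equal. For a $V-A$ current chiral-odd TMDs do not contribute. Terms odd in $\phi$ cancel in the lepton distribution once its azimuth is integrated, and are dropped. The cross section then reads

$$
\frac{d\sigma}{d^4q\,d\Omega}=B\sum_{\rm channels}\Big[h^2\,F+2\,h\,n\,V+O(\lambda^2F)\Big], \tag{2}
$$

where $F$ and $V=O(\lambda F)$ depend on $Q$, $y$ and $q_T$.

The kinematic part of $V$ is easily derived. For both charges the lepton is distributed as $(1+\cos\hat\theta)^2$, where $\hat\theta$ is its angle to the down-type parton in the boson rest frame: the $\ell^-$ follows the $d$, and the $\ell^+$ follows the $\bar d$. In that frame the parton has energy $Q/2$ and transverse momentum $(\boldsymbol k_D-\boldsymbol k_U)/2$. Therefore

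$$
\cos\hat\theta=\kappa\cos\theta+\sin\theta\,(\cos\phi,\sin\phi)\cdot\frac{\boldsymbol k_D-\boldsymbol k_U}{Q}+O(\lambda^2). \tag{3}
$$

Thus $V$ contains the usual TMD convolution, weighted by $\hat{\boldsymbol q}_T\cdot(\boldsymbol k_D-\boldsymbol k_U)/Q$. The same weight appears for the $Z$ in Eqs. (2.53) and (2.55) of Ref. [11].

With the convention $F=\int d^2b_T\,e^{i\boldsymbol q_T\cdot\boldsymbol b_T}\widetilde F/(2\pi)^2$, we define

$$
\widetilde F=H\,\widetilde f^{\,D}_1\widetilde f^{\,U}_1,\qquad
\widetilde G=H\left(\widetilde f^{\,D}_1\frac{\partial\widetilde f^{\,U}_1}{\partial b_T^2}-\widetilde f^{\,U}_1\frac{\partial\widetilde f^{\,D}_1}{\partial b_T^2}\right). \tag{4}
$$

The factor $H$ collects the hard coefficient, the couplings and the normalisation. A factor $\boldsymbol k_a$ acts as $i\nabla_{b}$ on $\widetilde f_1^{\,a}$, so the weight $\boldsymbol k_D-\boldsymbol k_U$ gives $-2i\boldsymbol b_T\widetilde G$. Since $i\boldsymbol b_T$ corresponds to $\nabla_{q}$, we obtain

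$$
V=-\frac2Q\,\frac{\partial G}{\partial q_T}+V_{\rm tw3}, \tag{5}
$$

where $V_{\rm tw3}$ is the genuine correction.

We introduce the flavour dependence as in Refs. [3,4]. Starting from flavour-independent intrinsic widths, we multiply the TMD of flavour $a$ by $e^{-\delta g_ab_T^2}$. We apply the same factor to the twist-three correlators of that flavour, so that the parton and its accompanying gluons receive a common transverse kick. This operation commutes with TMD evolution and leaves the collinear PDFs unchanged. From Eq. (4),

$$
\begin{aligned}
\widetilde F&\to e^{-(\delta g_D+\delta g_U)b_T^2}\,\widetilde F,\\
\widetilde G&\to e^{-(\delta g_D+\delta g_U)b_T^2}\Big[\widetilde G+(\delta g_D-\delta g_U)\,\widetilde F\Big],
\end{aligned} \tag{6}
$$

and the genuine term is multiplied by the same exponential.

The sum of the widths smears the whole channel in $q_T$. Only this sum enters the calculation of Refs. [3,4], because the recoil prescription of DYRes [18] does not depend on the widths. The difference adds a new term to $G$, to which we now turn.

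## III. Effects on the spectrum of the charged lepton

Since $d^4q\,d\Omega=2\,d^3\ell\,d^3\nu/(E_\ell E_\nu)$, a contribution $\Phi$ to Eq. (2) gives the lepton distribution

$$
E_\ell\frac{d\sigma}{d^3\ell}=2\int\frac{d^3\nu}{E_\nu}\,\Phi . \tag{7}
$$

We write $\Phi_1\simeq\Phi_2$ when the two integrals are equal for every lepton momentum $\ell$. Such an equality is preserved by any cut, binning or detector response that depends on $\ell$ alone.

The function $G$ contributes to Eq. (2) through

$$
\mathcal T[G]=-\frac4Q\,B\,h\,n\,\frac{\partial G}{\partial q_T}. \tag{8}
$$

Our central result, derived in App. A, is the identity

$$
\boxed{\;\mathcal T[G]\;\simeq\;\frac4m\,\frac{\partial B}{\partial m}\,h^2\,G\;+\;\frac{4B}{Q^2}\,R[G]\;} \tag{9}
$$

with

$$
\begin{aligned}
R[G]&=h^2\big(1+4Q^2\Gamma^2B-\mathcal D\big)G-h\left(4+\frac{rn}{\gamma}-\frac{rn}{1+\gamma}\,q_T\frac{\partial}{\partial q_T}\right)G,\\
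\mathcal D&=Q\frac{\partial}{\partial Q}+q_T\frac{\partial}{\partial q_T}-\frac{\kappa}{\gamma}\frac{\partial}{\partial y}.
\end{aligned} \tag{10}
$$

Eq. (9) holds for an arbitrary function $G(Q,y,q_T)$, and involves no expansion in $q_T/Q$ or $\Gamma/m$.

Let us set $G=\delta\,F$ with $\delta=\delta g_D-\delta g_U$, as dictated by Eq. (6). The first term of Eq. (9) is then the change of the leading term $Bh^2F$ under

$$
m\to m+\Delta m,\qquad \Delta m=4\delta/m .
$$

It has relative size $\Delta m/\Gamma=O(\lambda)$.

The second term has no such enhancement. Its coefficients are bounded over the whole phase space, because $0\le h\le2$, $|rn|\le\gamma$ and $0\le Q^2\Gamma^2B\le1+\Gamma/(2m)$. It contains only logarithmic derivatives in $Q$ and $q_T$, and a derivative in $y$. Its relative size is thus $4\delta/Q^2\approx\Delta m/m=O(\lambda^2)$, the order at which Eq. (2) is itself incomplete.

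To see what this remainder looks like, take $r\ll1$ and let $G$ depend on $q_T/Q$ only, so that $\mathcal DG=0$. Replacing $Q^2\Gamma^2B$ by its average over the resonance, $1/2$, we find

$$
R[G]=\big(3\cos^2\theta-1+2\kappa\cos\theta\big)\,G . \tag{11}
$$

This is a change of $A_0$ by $-2\Delta m/m$ and of $A_4$ by $2\kappa\Delta m/m$. Both amount to $2.5\times10^{-4}$ in magnitude for $\Delta m=10$ MeV.

The sign and the coefficient can be checked without App. A. For a narrow resonance and $Nr\ll1$,

$$
(p_T^\ell)^N\approx(Q/2)^N\big(\sin^N\theta+Nr\sin^{N-1}\theta\cos\phi\big).
$$

We integrate this against $\mathcal T[\delta F]$ and against $Bh^2F$. Using $\int d^2q_T\,q_T\,\partial F/\partial q_T=-2\int d^2q_T\,F$ and the angular average $\langle\cos^2\theta\sin^N\theta\rangle=\langle\sin^N\theta\rangle/(N+3)$, we obtain

$$
\frac{\Delta\langle (p_T^\ell)^N\rangle}{\langle (p_T^\ell)^N\rangle}=\left(N-\frac{N}{N+4}\right)\frac{\Delta m}{m}. \tag{12}
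$$

The two terms are those given by the mass shift and by Eq. (11), respectively. Already for $N=2$ the result is $5/6$ of a pure mass shift. The ratio tends to one as the moments concentrate on the Jacobian peak.

The Gaussian form is not needed in Eq. (9). For general TMDs, $g_D-g_U$ is replaced by the function $\partial\ln(\widetilde f_1^{\,U}/\widetilde f_1^{\,D})/\partial b_T^2$ under the Fourier integral, and the apparent mass depends on $b_T$ and on the momentum fractions.

## IV. Impact on the determination of the $W$ boson mass

Combining Eqs. (6) and (9), we conclude that through next-to-leading power a flavour-dependent set acts on the charged lepton in two ways. It smears each channel in $q_T$, as in Refs. [3,4]. It also gives each channel its own apparent mass,

$$
m_{DU}=m+\frac{4\,(g_D-g_U)}{m},\qquad \frac4m=49.8\ \frac{\rm MeV}{{\rm GeV}^2}. \tag{13}
$$

Three terms have been neglected:

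- the remainder $R$;
- the effect of the mass shift on the $O(\lambda)$ term $V$;
- the second order in $\Delta m/\Gamma$.

Each is $O(\lambda^2)$. Although the tilt is a power correction, it competes with the smearing, because it displaces the Jacobian peak instead of broadening it.

To first order, any fit with flavour-independent templates acquires the additional shift $\sum\omega_{DU}(m_{DU}-m)$. Here $\omega_{DU}$ is the response of the fitted mass to a change of $m$ in that channel alone. The weights add up to one, since a common change of mass is recovered by the fit. They equal the event fractions when the channels have the same lepton shape.

In Tab. I we evaluate Eq. (13) for the nine "$Z$-equivalent" sets of Ref. [4]. Those sets give strange and charm quarks a common width, so the $cs$ channels are not shifted.

| Set | $W^+$: $u_v\bar d$ | $W^-$: $d_v\bar u$ | $W^\pm$: light sea | Ref. [4], $W^+$ | Ref. [4], $W^-$ |
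|:-:|:-:|:-:|:-:|:-:|:-:|
| 1 | 12.4 | −10.0 | 6.5 | −1 | 3 |
| 2 | −1.0 | −5.0 | −11.9 | −6 | 0 |
| 3 | 0.0 | 0.5 | 10.9 | 9 | −4 |
| 4 | −15.4 | 6.0 | −7.5 | 0 | −4 |
| 5 | 7.5 | 4.5 | 13.9 | 4 | −3 |
| 6 | 7.0 | 3.0 | 4.0 | 0 | 4 |
| 7 | 11.9 | −9.5 | 3.0 | −1 | 0 |
| 8 | 0.5 | −13.9 | −2.5 | 2 | 7 |
| 9 | −3.0 | −6.0 | −9.0 | 4 | 0 |

*Table I. Shifts in MeV. The first three columns of shifts give Eq. (13) for the differences $g_{d_s}-g_{u_v}$, $g_{d_v}-g_{u_s}$ and $g_{d_s}-g_{u_s}$. The last two give the $p_T^\ell$ results of Ref. [4], to which the weighted channel shifts have to be added.*

Set 4 gave no shift for the $W^+$ in Ref. [4], whereas its two light channels are displaced by $-15.4$ and $-7.5$ MeV. For sets 2, 5, 6 and 9 all the listed channels move in the same direction, so combining the two charges does not cancel the effect.

The new term can also occur on its own. Consider the family

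$$
\delta g_{\bar d,\bar s,\bar b}=-\delta g_{u,c}=\frac{\delta_+}{2},\qquad
\delta g_{d,s,b}=-\delta g_{\bar u,\bar c}=\frac{\delta_-}{2}. \tag{14}
$$

The sum of the widths is unchanged in every $W$ channel, including the Cabibbo-suppressed ones. By Eq. (6), $F$ and $V_{\rm tw3}$ are then unchanged, and so is the distribution of the boson in $(Q,y,q_T)$. The difference equals $\delta_+$ in every $W^+$ channel and $\delta_-$ in every $W^-$ channel. Hence

$$
\frac{d\sigma^\pm}{d^3\ell}\big(m;\,\delta_\pm\big)=\frac{d\sigma^\pm}{d^3\ell}\Big(m+\frac{4\delta_\pm}{m};\,0\Big)\,\big[1+O(\lambda^2)\big]. \tag{15}
$$

No channel weights appear here. The shift does not depend on the PDFs, the Sudakov factor, the collider energy or the lepton acceptance.

To this accuracy, a fit with flavour-independent templates returns $m+4\delta_\pm/m$ with no loss of fit quality and no pull on any nuisance parameter. If $\delta_\pm$ is included among the parameters, the likelihood has a flat direction. The same ambiguity affects any other function of the lepton distribution, such as an asymmetry around the Jacobian peak [19].

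This sets a limit on all charged-lepton measurements. Suppose that $\delta=\delta_+=\delta_-$ is only known to satisfy $|\delta|\le\delta_0$. By Eq. (15), the two scenarios $(m-4\delta_0/m,\,+\delta_0)$ and $(m+4\delta_0/m,\,-\delta_0)$ give the same lepton distributions. Any estimator has the same expectation value in both, while the true masses differ by $8\delta_0/m$. In at least one of them, therefore,

$$
|{\rm bias}|\ge\frac{4\delta_0}{m_W}. \tag{16}
$$

The bound is attained by the fit that assumes $\delta=0$.

The range adopted in Refs. [3,4] is $0.2\le g_a\le0.6$ GeV$^2$. Letting every flavour vary in it gives $\delta_0=0.4$ GeV$^2$, and a limit of **19.9 MeV**. Conversely, keeping the effect below 2 MeV requires $g_D-g_U$ to be known to $0.04$ GeV$^2$ from other data.

Neutral-current data see the family (14) only in part.

- For $\delta_+=-\delta_-$, the sums of the widths are also unchanged in all $\gamma^*/Z$ channels. No leading-power Drell–Yan observable in $pp$ collisions is modified, yet the fit finds $m_{W^+}-m_{W^-}=8\delta_+/m$.
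- For $\delta_+=\delta_-$, the up-type and down-type contributions to the $Z$ spectrum are smeared in opposite directions, and only their imbalance is visible at first order. There is no additional tilt, since the two partons have the same flavour. A "$W$-like" measurement of $m_Z$ [1] therefore does not exhibit the shift (13).

We have not tested which part of the range $|\delta|\le0.4$ GeV$^2$ passes the $Z$-equivalence criterion of Ref. [4]. The sets in Tab. I pass it by construction.

The degeneracy is broken by the neutrino. The transformation $\phi\to\phi+\pi$ exchanges the transverse momenta of the two leptons. It leaves the leading term of Eq. (2) invariant and reverses the sign of $\mathcal T$. In the absence of pseudorapidity cuts, and with cuts symmetric in the two transverse momenta, this has two exact consequences. The tilt drops out of the transverse-mass distribution, and its effect on the $p_T^\nu$ distribution is opposite to that on $p_T^\ell$. The difference between the masses fitted from $p_T^\ell$ and from $m_T$ thus measures it.

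The tilt can also be read from the coefficient $A_3$ of $\sin\theta\cos\phi$. For the family (14) at $Q=m$, Eqs. (2) and (5) give

$$
\Delta A_3=-\Delta m\,\frac{\partial}{\partial q_T}\ln\frac{d\sigma}{d^4q},\qquad
\Delta\langle q_T\,A_3\rangle=2\,\Delta m . \tag{17}
$$

The first relation is the shape in $q_T$ that a charged-lepton fit cannot separate from the mass. Fitting the normalisation of a prescribed $A_3$, as in Ref. [15], does not remove this component.

## V. Outlook and open issues

We have shown that a flavour-dependent intrinsic transverse momentum affects $m_W$ through the difference of the parton widths as well as through their sum. The new term is given by Eq. (1) and is as large as the shifts of Refs. [3,4]. Unlike those shifts, it cannot be constrained through the $q_T$ spectrum of the $W$ or by profiling in the lepton fit.

The numbers above have the following limitations.

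- They refer to the range of widths used in Refs. [3,4] and are not a prediction of the actual shift. That requires inserting extracted TMDs [5,6] in Eq. (4). We do not claim that a published error is too small, since the experiments already assign uncertainties to the angular coefficients.
- Twist-three correlators may have a flavour dependence of their own, and at perturbative $q_T$ they are comparable to the kinematic term [12]. They are covered by Eq. (9), with $G$ increased by $(Q/2)\int_{q_T}^\infty dq_T'\,V_{\rm tw3}$. They could enhance or reduce the entries of Tab. I. Additional unknown functions cannot lower the bound (16).
- We have not computed the response of a specific fit to the $O(\lambda^2)$ terms. It is formally a relative $O(\lambda)$ correction to Eq. (1). Eq. (12) suggests a size of 10–20%, but this is an estimate and not a bound.
- A selection efficiency $\epsilon$ that depends on the recoil adds a term of relative size $\Delta m\,|\partial\epsilon/\partial\nu|$ (App. A). It is of the order of the remainder if $\epsilon$ varies on the hard scale. For a tight recoil cut it has to be evaluated separately.

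Further progress on this uncertainty must come from outside the charged-lepton distribution of the $W$. Flavour-sensitive TMD data can constrain $g_D-g_U$, and runs with good recoil resolution give access to $m_T$ and to $\langle q_TA_3\rangle$. Resummation codes can include the effect through one additional Fourier transform, that of $\widetilde G$.

## Appendix A: Integration by parts over the neutrino momentum

We fix a channel and the lepton momentum $\ell$, so that a displacement of $\nu$ is an equal displacement of $q=\ell+\nu$. We write $c=\cos\theta$ and introduce

$$
z^\mu=(\sinh y,\boldsymbol 0,\cosh y),\qquad t^\mu=\partial_yz^\mu=(\cosh y,\boldsymbol 0,\sinh y).
$$

These satisfy $z\cdot q=0$ and $z^2=-1$. Boosting from the Collins–Soper frame gives

$$
q\cdot\nu=\frac{Q^2}2,\quad z\cdot\nu=-z\cdot\ell=\frac{Qc}2,\quad t\cdot\ell=\frac Q2(\gamma+rn),\quad \hat{\boldsymbol q}_T\cdot\boldsymbol\nu_T=\frac Q2(r-\gamma n). \tag{A1}
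$$

A displacement $dq$ changes the boson variables by

$$
dQ=\frac{q\cdot dq}{Q},\qquad dy=-\frac{z\cdot dq}{\gamma Q},\qquad dq_T=\hat{\boldsymbol q}_T\cdot d\boldsymbol q_T .
$$

Consider the vector fields

$$
Y_1=\nu^\mu\partial_\mu,\qquad Y_2=\big[(q\cdot\nu)\,z^\mu-(z\cdot\nu)\,q^\mu\big]\partial_\mu ,\qquad \partial_\mu=\partial/\partial\nu^\mu .
$$

Both are tangent to the cone $\nu^2=0$. The first is a dilatation, and has divergence 2 with respect to $d^3\nu/E_\nu$. The second annihilates $\nu^2$ identically, so its divergence on the cone is the ordinary four-divergence. We have $\partial\cdot z=0$, $z\cdot\partial\,(q\cdot\nu)=z\cdot\nu$ and $q\cdot\partial\,(z\cdot\nu)=0$, so this divergence is $z\cdot\nu-4\,z\cdot\nu$. With Eq. (A1) we obtain:

| | action on $Q$ | action on $y$ | action on $q_T$ | divergence |
|:-:|:-:|:-:|:-:|:-:|
| $Y_1$ | $Q/2$ | $-c/(2\gamma)$ | $Q(r-\gamma n)/2$ | $2$ |
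| $Y_2$ | $-Q^2c/2$ | $Q/(2\gamma)$ | $-Q^2cr/2$ | $-3Qc/2$ |

Now let $Y_0=-2Y_1/Q+2\kappa Y_2/Q^2$. Using ${\rm div}(fY)=f\,{\rm div}\,Y+Yf$, we find

$$
Y_0Q=-h,\qquad Y_0y=\frac{\kappa h}{\gamma Q},\qquad Y_0q_T=\gamma n-hr,\qquad {\rm div}\,Y_0=-\frac{2+h}{Q}. \tag{A2}
$$

From $c=-2z\cdot\ell/Q$ it follows that $Y_0c=-(c/Q)\,Y_0Q-(\gamma+rn)\,Y_0y$. Therefore $Y_0h=(h/Q)(h-2-rn/\gamma)$, and the field $Y=hY_0$ has

$$
{\rm div}\,Y=-\frac hQ\Big(4+\frac{rn}\gamma\Big). \tag{A3}
$$

Let $\Psi(Q,y,q_T)$ be continuously differentiable in $q$ and vanish outside a compact region with $Q>0$. The physical functions can be switched off smoothly far from the resonance and at $q_T\sim Q$, where Eq. (2) must in any case be matched to fixed order. The integral of ${\rm div}(\Psi Y)$ over the cone vanishes. By Eqs. (A2) and (A3), this means

$$
\gamma\,h\,n\,\frac{\partial\Psi}{\partial q_T}\;\simeq\;\frac{h^2}{Q}\,\mathcal D\Psi+\frac hQ\Big(4+\frac{rn}{\gamma}\Big)\Psi . \tag{A4}
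$$

We choose $\Psi=-4BG/Q$, for which the left-hand side is $\gamma\,\mathcal T[G]$. At fixed $\Gamma/m$, the function $B$ is homogeneous of degree $-4$ in $(Q,m)$, so that $Q\,\partial_QB=-m\,\partial_mB-4B$. Eq. (A4) becomes

$$
\gamma\,\mathcal T[G]\simeq\frac4{Q^2}\Big[h^2G\,m\,\partial_mB+Bh^2(5-\mathcal D)G-Bh\Big(4+\frac{rn}\gamma\Big)G\Big]. \tag{A5}
$$

Finally we use two algebraic identities. The first follows from $\gamma-1=r^2/(1+\gamma)$ and the second from differentiating $B$:

$$
\begin{aligned}
(1-\gamma)\,\mathcal T[G]&=\frac{4B}{Q^2}\,\frac{h\,rn}{1+\gamma}\,q_T\frac{\partial G}{\partial q_T},\\
\frac{m\,\partial_mB}{Q^2}&=\frac{\partial_mB}{m}+\frac{B}{Q^2}\big(4Q^2\Gamma^2B-4\big).
\end{aligned} \tag{A6}
$$

Adding the first line of Eq. (A6) to Eq. (A5) and substituting the second gives Eqs. (9) and (10).

If the integrand in Eq. (7) carries a selection efficiency $\epsilon(\ell,\nu)$, the same steps apply. The only change is an additional term $(4BG/Q)\,Y\epsilon$ on the right-hand side of Eq. (9), whose other terms are multiplied by $\epsilon$.
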